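\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Limits of almost homogeneous RCD spaces]
{A short proof that limits of almost homogeneous RCD spaces are nilpotent Lie groups}
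\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $\RCD(K,N)$ spaces with discrete groups of isometries whose quotients shrink to a point. Qian proved that their limit is a nilpotent Lie group with a left invariant Riemannian metric, and that $\Ric\geq K$ if the groups are finite or preserve the measures. His proof obtains nilpotency, through a theorem of Zamora, from the Breuillard--Green--Tao theory of approximate groups.

We give a direct proof of the full statement. The main step is a fixed point lemma which turns the additive error of a local almost homomorphism into a relative error. Nilpotency then follows by taking commutators with a shortest element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zassenhaus \cite{Zas} showed that a discrete subgroup of a Lie group is nilpotent if it is generated by elements close enough to the identity. The reason is that commutators with such elements decrease length, and in a discrete group this cannot go on forever. Turing \cite{Tur} considered groups which only approximate a Lie group, and proved that a compact connected Lie group approximable by finite groups is abelian.

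For non-compact limits, the corresponding result comes from the structure theory of approximate groups due to Breuillard--Green--Tao \cite{BGT}. Zamora \cite{Zam} applied that theory to the following class of spaces.

\begin{definition}
Let $X$ be a proper geodesic space and $G$ a discrete subgroup of $\Iso(X)$. Then $X$ is called \emph{$(\epsilon,G)$-homogeneous} if $\diam(X/G)\leq\epsilon$. Spaces $X_i$ are called \emph{almost homogeneous} if they are $(\epsilon_i,G_i)$-homogeneous with $\epsilon_i\to0$.
\end{definition}

Zamora proved that a semi-locally-simply-connected limit of almost homogeneous spaces is a nilpotent Lie group with an invariant sub-Finsler metric. Building on this, Qian described the limits under a lower Ricci curvature bound. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.4]{Qian}}]\label{thm-main}
Fix $K\in\R$ and $N\in[1,\infty)$. Suppose that $(X_i,d_i,\mm_i,p_i)$ are $(\epsilon_i,G_i)$-homogeneous pointed $\RCD(K,N)$ spaces with $\epsilon_i\to0$, and that they converge in the pointed measured Gromov--Hausdorff sense to a space $(X,d,\mm,p)$ with more than one point.
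\begin{enumerate}
\item $(X,d)$ is isometric to a nilpotent Lie group of dimension $n\leq N$ with a left invariant Riemannian metric.
\item If each $G_i$ preserves $\mm_i$, then $\mm=c\HH^n$ with $c>0$, the space $(X,d,\HH^n)$ is $\RCD(K,n)$, and $\Ric_X\geq K$.
\item If each $X_i$ is compact, or equivalently each $G_i$ is finite, then $\mm$ and $\HH^n$ are mutually absolutely continuous, the space $(X,d,\HH^n)$ is $\RCD(K,n)$, and $\Ric_X\geq K$.
\item If $X$ is compact, then it is isometric to a flat torus $\mathbb{T}^n$.
\end{enumerate}
\end{theorem}

In \cite{Qian} this is deduced from several substantial results. Nilpotency comes from Zamora's theorem, and hence from \cite{BGT}. The other assertions use the theorems of Santos-Rodr\'iguez on homogeneous RCD spaces and on invariant measures \cite{SR}, the constancy of the dimension \cite{BS}, the description of the measure in \cite{AHT}, and Kell's measure rigidity \cite{Kell}.

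We use none of these results. The two structure theorems that we quote hold for every $\RCD(K,N)$ space: the isometry group is a Lie group, and some point has a Euclidean tangent cone. The first rests on the solution of Hilbert's fifth problem. That solution and the existence of Euclidean tangent cones also underlie the earlier proof.

The main difficulty is the following statement, which involves no curvature.

\begin{theorem}\label{thm-nilpotent}
Let $(X_i,p_i)$ be pointed proper geodesic spaces converging to $(X,p)$. If discrete groups $G_i\leq\Iso(X_i)$ converge equivariantly to a Lie group $G\leq\Iso(X)$, then the identity component $G_0$ is nilpotent.
\end{theorem}

Theorem \ref{thm-nilpotent} is a known consequence of \cite{BGT}; see \cite[Lemma 5.1]{Wang}. Zamora's recent extension to non-discrete groups \cite{Zam26} also takes it from there. The argument of \cite{BGT} passes to ultraproducts, proves the Gleason lemmas for the escape norm, divides out small subgroups, and inducts on the dimension through quotients of local groups. Our proof takes about two pages and needs none of these steps.

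We return to the argument of Zassenhaus. The obstacle is that $G_i$ is compared with $G$ only up to an additive error, and the short elements of $G_i$ may be far smaller than this error. Rescaled exponential coordinates give a map $\ell$ from a finite subset of $G_i$ to the Lie algebra of $G$ with $|\ell(gh)-\ell(g)-\ell(h)|\leq\eta$. We show that $\ell$ is close to a map $L$ with
\[
|L(gh)-L(g)-L(h)|\leq C\eta\,|L(h)|.
\]
The map $L$ is an average of $\ell$ against a bump function made from $L$ itself, and it exists by Brouwer's theorem. Since the error is now relative, $L$ measures commutators accurately at every scale.

The ingredients have precedents. Almost homomorphisms of finite, compact or amenable groups are corrected by averaging in \cite{Tur,GKR,Kaz}. Moving a difference onto a bump function, and absorbing the resulting error, is the mechanism of the Gleason lemmas in \cite{Gle} and \cite[Theorem 8.1]{BGT}. The latter is the closest relative of our Lemma \ref{lem-fixed}. To our knowledge, the fixed point construction and its use to avoid the induction are new.

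Section \ref{sec-prelim} states the results that we quote. Section \ref{sec-groups} proves Theorem \ref{thm-nilpotent}. Section \ref{sec-limit} identifies the metric and the measure of the limit and proves Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

All metric spaces are proper and geodesic. Reference measures are locally finite and have full support. We use basic Lie theory and Riemannian geometry without comment.

\subsection{Equivariant Gromov--Hausdorff convergence}

Suppose that $(X_i,p_i)$ converges to $(X,p)$, with Gromov--Hausdorff approximations $\phi_i$ defined on balls about $p_i$ whose radii tend to infinity. For a bounded sequence $x_i\in X_i$, write $x_i\to x$ if $\phi_i(x_i)\to x$. Measures $\nu_i$ converge to $\nu$ if $(\phi_i)_\#\nu_i\to\nu$ against functions in $C_c(X)$.

A sequence $g_i\in\Iso(X_i)$ is \emph{bounded} if $d_i(g_ip_i,p_i)$ is bounded. Write $g_i\to g$ if $g_ix_i\to gx$ whenever $x_i\to x$. This convergence respects products and inverses. We use the following sequential form of the compactness theorem of Fukaya--Yamaguchi.

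\begin{lemma}[{\cite[Proposition 3.6]{FY}}]\label{lem-FY}
Let $G_i\leq\Iso(X_i)$ be closed subgroups. After passing to a subsequence, $G_i$ converges equivariantly to a closed subgroup $G\leq\Iso(X)$. That is, there are maps $f_i:G_i\to G$ such that, along any further subsequence:
\begin{enumerate}
\item every element of $G$ is the limit of a sequence $g_i\in G_i$;
\item every bounded sequence $g_i\in G_i$ subconverges to an element of $G$;
\item if $g_i\in G_i$ and $g_i\to g$, then $f_i(g_i)\to g$ in $G$.
\end{enumerate}
\end{lemma}

By (2), $G$ is transitive if $\diam(X_i/G_i)\to0$. If $G_i$ is discrete, the Arzel\`a--Ascoli theorem shows that only finitely many of its elements move $p_i$ by at most $1$.

\subsection{Properties of RCD spaces}

\begin{theorem}[\cite{GMS,EKS}]\label{thm-stable}
The $\RCD(K,N)$ condition is preserved by pointed measured Gromov--Hausdorff limits. If $(X_i,d_i,\nu_i)$ are $\RCD(K,N)$, $\nu_i(B_1(p_i))=1$ and $(X_i,p_i)\to(X,p)$, then $\nu_i$ subconverges to a measure $\nu$ for which $(X,d,\nu)$ is $\RCD(K,N)$.
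\end{theorem}

\begin{theorem}\label{thm-rcd}
Let $(X,d,\nu)$ be an $\RCD(K,N)$ space.
\begin{enumerate}
\item \textup{(\cite{GS,Sosa})} $\Iso(X)$ is a Lie group.
\item \textup{(\cite{MN})} At some point the only tangent cone is $\R^n$, for some $n\leq N$.
\item \textup{(Measure contraction, \cite{Sturm})} There is $Q=Q(K,N)>0$ with the following property. Let $t\in(0,1)$, and let $B\subset B_1(o)$ and $B'$ be Borel sets. If $\gamma(t)\in B'$ for every minimizing geodesic $\gamma:[0,1]\to X$ from $o$ to a point of $B$, then $\nu(B')\geq t^Q\nu(B)$.
\end{enumerate}
\end{theorem}

For $N=1$, apply (2) with $3/2$ in place of $N$. To obtain (3) from its usual form, lower $K$ and raise $N$ so that $K=-(N-1)\tau^2$ with $N>1$ and $\tau>0$. The contraction coefficient at distance $\theta\leq1$ is then $t(\sinh(t\tau\theta)/\sinh(\tau\theta))^{N-1}$, which is at least $t^Q$ for $Q=1+(N-1)\tau\coth\tau$.

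\subsection{Entropy on Riemannian manifolds}\label{subsec-entropy}

Let $X$ be a complete Riemannian $n$-manifold, and let $\Ent$ be the entropy relative to $\HH^n$. Two compactly supported probability measures $\mu_0,\mu_1$ of finite entropy are joined by a unique Wasserstein geodesic $\mu_t$, and the supports of the $\mu_t$ lie in one compact set \cite{McC,Vil}. Call a continuous function $V$ on $X$ \emph{admissible} if, along all these geodesics, $\mathcal E(t)=\Ent(\mu_t)+\int V\,d\mu_t$ satisfies
\[
\mathcal E(t)\leq(1-t)\mathcal E(0)+t\mathcal E(1)-\tfrac K2\,t(1-t)W_2(\mu_0,\mu_1)^2 .
\]
This inequality is affine in $V$. So admissibility is preserved by adding constants, by convex combinations and by locally uniform limits. Since $\mathcal E$ is the entropy relative to $e^{-V}\HH^n$, the function $V$ is admissible whenever $(X,d,e^{-V}\HH^n)$ is $\RCD(K,N)$.

\begin{theorem}[{\cite{vRS}, \cite[Chapter 17]{Vil}}]\label{thm-smooth}
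If the zero function is admissible, then $\Ric_X\geq K$, and consequently $(X,d,\HH^n)$ is $\RCD(K,n)$.
\end{theorem}

\section{Nilpotency of limits of discrete groups}\label{sec-groups}

\begin{definition}
Let $\Gamma$ be a group and $E$ a Euclidean space of dimension $k$. Let $A\subset\Gamma$ be a finite symmetric set containing $e$, and let $\ell:A\to E$ satisfy $\ell(g^{-1})=-\ell(g)$. Put $A(r)=\{g\in A:|\ell(g)|\leq r\}$. We call $(A,\ell)$ an \emph{$\eta$-chart} if
\begin{equation}\label{eq-chart}
gh\in A\quad\text{and}\quad|\ell(gh)-\ell(g)-\ell(h)|\leq\eta\qquad\text{for all }g,h\in A(3).
\end{equation}
\end{definition}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem-fixed}
There is $D=D(k)\geq1$ such that every $\eta$-chart with $\eta\leq1/(8D)$ admits a map $L:A(3)\to E$ with $|L-\ell|\leq\eta$ and the following properties, for every $h\in A(1)$.
\begin{enumerate}
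\item If $g,gh\in A(3)$, then $|L(gh)-L(g)-L(h)|\leq4D\eta\,|L(h)|$.
\item If $j\geq1$ and $j|L(h)|\leq1$, then $h^j\in A(3)$ and $|\ell(h^j)-jL(h)|\leq5D\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the closed ball of radius $3$ in $E$ by $D$ sets of diameter at most $1/8$. If $g,g'\in A(3)$ have images in the same set, then $g^{-1}g'\in A(1/4)$. Hence $\#A(3)\leq D\cdot\#A(1/4)$.

Let $\mathcal L$ be the compact convex set of maps $L:A(3)\to E$ with $|L-\ell|\leq\eta$. For $L\in\mathcal L$, define a probability measure on $\Gamma$ by
\[
\mu_L(y)=Z_L^{-1}\max\{1-|L(y)|,0\}\quad\text{for }y\in A(3),
\]
and $\mu_L=0$ elsewhere. It is supported in $A(1+\eta)$. Since $1-|L|\geq1/2$ on $A(1/4)$, the normalizing constant satisfies $Z_L\geq\#A(3)/(2D)$. Set
\[
\widehat L(g)=\sum_y\mu_L(y)\,\ell(gy^{-1})-\sum_y\mu_L(y)\,\ell(y^{-1}),\qquad g\in A(3).
\]
By \eqref{eq-chart}, the continuous map $L\mapsto\widehat L$ sends $\mathcal L$ to itself. Brouwer's theorem gives $L$ with $\widehat L=L$. In particular $L(e)=0$.

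(1) Fix $h\in A(1)$, and put
\[
M=\max\{|L(gh)-L(g)|:\ g,gh\in A(3)\},\qquad\sigma(y)=\mu_L(yh)-\mu_L(y).
\]
If $\sigma(y)\neq0$, then one of $y,yh$ lies in $A(1+\eta)$, so both lie in $A(3)$ and $|\sigma(y)|\leq M/Z_L$. Thus
\[
\sum_y|\sigma(y)|\leq2DM,\qquad\sum_y\sigma(y)=0 .
\]
Let $g,gh\in A(3)$. Replacing $y$ by $yh$ in the first sum defining $\widehat L(gh)$ gives
\[
L(gh)-L(g)=\sum_y\sigma(y)\,\ell(gy^{-1}).
\]
Subtract the same identity for $g=e$, and use $\sum\sigma=0$:
\[
L(gh)-L(g)-L(h)=\sum_y\sigma(y)\bigl(\ell(gy^{-1})-\ell(g)-\ell(y^{-1})\bigr).
\]
By \eqref{eq-chart}, the right side has norm at most $2D\eta M\leq M/4$. Maximizing over $g$ gives $M\leq|L(h)|+M/4$. So $M\leq2|L(h)|$, and (1) follows.

(2) We show by induction on $j$ that $h^j\in A(3)$ and $|L(h^j)-jL(h)|\leq4D\eta\,j|L(h)|$. This is trivial for $j=1$. If it holds for $j-1$, then $|\ell(h^{j-1})|\leq3/2+\eta$, so $h^j\in A(3)$ by \eqref{eq-chart}. Now (1) with $g=h^{j-1}$ completes the step. Finally, use $|L-\ell|\leq\eta$.
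\end{proof}

Let $G_i$ and $G$ be as in Theorem \ref{thm-nilpotent}. Fix a Euclidean norm on the Lie algebra $\fg$ of $G$, and let $k=\dim\fg$. Charts are obtained by magnifying exponential coordinates.

\begin{lemma}\label{lem-chart}
Let $\eta>0$, let $a\in G$ with $\|\Ad_a\|\leq2$, and let $v_0\in\fg$ with $|v_0|\leq1$. For large $i$ there are an $\eta$-chart $(A,\ell)$ of $G_i$ with values in $\fg$, an element $h_0\in A$ with $|\ell(h_0)-v_0|\leq\eta$, and an automorphism $\alpha$ of $G_i$ such that
\begin{equation}\label{eq-alpha}
\alpha(g)\in A\quad\text{and}\quad|\ell(\alpha(g))-\Ad_a\ell(g)|\leq\eta\qquad\text{for all }g\in A(3).
\end{equation}
\end{lemma}

\begin{proof}
Choose $r>0$ so small that $U=\exp\{|u|\leq8r\}$ lies in an exponential coordinate neighborhood and its elements move $p$ by less than $1$. Since $\log(\exp u\exp v)=u+v+O(r^2)$ for $|u|,|v|\leq3r$, we may also assume that
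\begin{equation}\label{eq-bch}
|\log(\exp u\exp v)-u-v|<r\min\{\eta,1\}\qquad\text{for }|u|,|v|\leq3r .
\end{equation}
Define
\begin{gather*}
A_i=\{g\in G_i:\ d_i(gp_i,p_i)\leq1,\ f_i(g)\in U,\ f_i(g^{-1})\in U\},\\
\ell_i(g)=\tfrac1{2r}\bigl(\log f_i(g)-\log f_i(g^{-1})\bigr).
\end{gather*}
Then $A_i$ is finite and symmetric, and $\ell_i(g^{-1})=-\ell_i(g)$. Choose $a_i\in G_i$ with $a_i\to a$, and let $\alpha_i$ be conjugation by $a_i$.

Lemma \ref{lem-FY} gives two facts, valid along any subsequence. First, if $g_i\to\exp u$ with $|u|<8r$, then $g_i\in A_i$ eventually and $\ell_i(g_i)\to u/r$. Second, any sequence $g_i\in A_i(3)$ subconverges to some $\exp u$ with $|u|\leq3r$.

The first fact gives $e\in A_i$, and with $u=rv_0$ it gives $h_0$. If \eqref{eq-chart} or \eqref{eq-alpha} failed for infinitely many $i$, the two facts would let us pass to a limit of counterexamples. This would contradict \eqref{eq-bch} or the identity $a\exp(u)a^{-1}=\exp(\Ad_au)$, respectively.
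\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nilpotent}]
Let $a\in G$ be such that $T=\Ad_a-I$ has norm at most $1/2$. It suffices to show that $T$ is nilpotent. Indeed, $e^{\ad v}$ is then unipotent for all small $v\in\fg$, so every $\ad v$ is nilpotent and Engel's theorem applies.

Suppose that $S=T^k\neq0$. Since $\ker S^2=\ker S$, there is $\kappa>0$ with $|S^2v|\geq2\kappa|Sv|$ for all $v$. The open cone
\[
\mathcal C=\{v\in\fg:\ |Sv|>\kappa|v|\}
\]
does not contain $0$, and contains every non-zero vector in the image of $S$. Fix $v_0\in\mathcal C$ with $|v_0|=1/4$. Let $\eta$ be small in terms of $k$, $\kappa$ and $v_0$. Take $A,\ell,h_0,\alpha$ from Lemma \ref{lem-chart} and $L$ from Lemma \ref{lem-fixed}. Below, $O(\eta)$ denotes a term of norm at most $C(k)\eta$.

\emph{Step 1: $L$ linearizes commutators.} Let $h\in A(1/2)$. By \eqref{eq-alpha}, $\alpha(h)\in A(1)$ and $s=\max\{|L(h)|,|L(\alpha(h))|\}\leq1$. If $s>0$, take $j=\lfloor1/s\rfloor\geq1/(2s)$. Lemma \ref{lem-fixed}(2), applied to both $h$ and $\alpha(h)$, and \eqref{eq-alpha} give
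\[
jL(\alpha(h))=\ell(\alpha(h^j))+O(\eta)=\Ad_a\ell(h^j)+O(\eta)=j\Ad_aL(h)+O(\eta).
\]
So $L(\alpha(h))=\Ad_aL(h)+O(\eta)s$, which also holds if $s=0$. Since $\|\Ad_a\|\leq3/2$, it follows that $s\leq2|L(h)|$.

Put $\beta(h)=\alpha(h)h^{-1}$. Then $|\ell(\beta(h))|\leq|T\ell(h)|+2\eta\leq1/2$, so $\beta$ maps $A(1/2)$ to itself. Lemma \ref{lem-fixed}(1), applied to the product $\beta(h)h=\alpha(h)$, yields
\[
L(\beta(h))=TL(h)+O(\eta)|L(h)| .
\]
Iterating $k$ times, we obtain
\begin{equation}\label{eq-iterate}
L(\beta^k(h))=SL(h)+O(\eta)|L(h)|\qquad\text{for all }h\in A(1/2).
\end{equation}

\emph{Step 2: a shortest element.} The set of $h\in A(1/2)$ with $L(h)\in\mathcal C$ is finite, and it contains $h_0$. Choose $h$ in this set with $|L(h)|$ minimal. Put $v=L(h)$ and $w=L(\beta^k(h))$. By \eqref{eq-iterate}, for a constant $C=C(k)$,
\begin{align*}
|w|&\leq(\tfrac12+C\eta)|v|<|v|,\\
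|Sw|-\kappa|w|&\geq|S^2v|-\kappa|Sv|-(1+\kappa)C\eta|v|\geq\bigl(\kappa^2-(1+\kappa)C\eta\bigr)|v|>0 .
\end{align*}
Thus $w$ lies in $\mathcal C$ and is shorter than $v$, contrary to the choice of $h$.
\end{proof}

\begin{remark}
The groups $G_i$ may contain small subgroups, and $L$ may vanish at elements other than $e$. Such elements need no separate treatment, because $0\notin\mathcal C$.
\end{remark}

\section{Limits of almost homogeneous RCD spaces}\label{sec-limit}

The first two lemmas of this section identify the metric of the limit, and the third describes its measure.

\begin{lemma}\label{lem-translations}
A transitive nilpotent group of isometries of $\R^n$ consists of translations.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. For $n\geq1$ the group has a non-trivial central element. By transitivity its displacement is constant, so it is the translation by some $w\neq0$. Hence the linear parts of all elements fix $w$. By the induction hypothesis for the action on $\R^n/\R w$, they also fix $w^\perp$ pointwise.
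\end{proof}

The next lemma can be extracted from Berestovskii's theory of homogeneous length spaces \cite{Ber}; see also \cite[Proposition 5.14]{SR}. We borrow the norm $F$ below from that theory. Nilpotency makes the rest of the proof elementary.

\begin{lemma}\label{lem-riemannian}
Let $H$ be a connected nilpotent Lie group, and let $d$ be a left invariant proper geodesic distance inducing its topology. If the only tangent cone at $e$ is $\R^n$, then $\dim H=n$ and $d$ comes from a left invariant Riemannian metric.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on the Lie algebra $\fh$, and put $\rho(v)=d(e,\exp v)$. Given non-zero vectors $v_j\to0$, rescale $d$ by $1/\rho(v_j)$. Along a subsequence, $H$ converges equivariantly to a transitive group of isometries of $\R^n$. This group is nilpotent, as commutator identities pass to the limit. By Lemma \ref{lem-translations}, $\exp v_j$ subconverges to a translation of length $1$, whose square has length $2$. Therefore $\rho(2v)/\rho(v)\to2$ as $v\to0$.

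In particular $2^{2/3}\rho(v)\leq\rho(2v)\leq2\rho(v)$ for small $v$. Doubling $v$ until it reaches a fixed small annulus, we get
\begin{equation}\label{eq-holder}
C^{-1}|v|\leq\rho(v)\leq C|v|^{2/3}\qquad\text{for small }v .
\end{equation}

Let $F(v)=\sup_{t>0}\rho(tv)/t\in[0,\infty]$. If a curve $\gamma$ has $\gamma(0)=e$ and $\gamma'(0)=v$, then $\gamma(t/j)^j\to\exp(tv)$ as $j\to\infty$. The triangle inequality then gives
\begin{equation}\label{eq-speed}
F(v)\leq\limsup_{s\to0^+}d(e,\gamma(s))/s .
\end{equation}
Applied to $\exp(su)\exp(sv)$, this shows that $F(u+v)\leq F(u)+F(v)$. So $W=\{F<\infty\}$ is a subspace, and $F$ is a norm on it.

Let $v$ be small, and let $\gamma:[0,\rho(v)]\to H$ be a unit speed geodesic from $e$ to $\exp v$. By left invariance and the lower bound in \eqref{eq-holder}, $\gamma$ is Lipschitz in coordinates. Its left-trivialized velocity $u(s)\in\fh$ exists almost everywhere and satisfies $|u|\leq C$. Also $F(u)\leq1$ by \eqref{eq-speed}. Since $|\log\gamma|\leq C\rho(v)$, we have $(\log\gamma)'=u+O(\rho(v))$. Hence $w=\int_0^{\rho(v)}u\,ds$ satisfies
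\[
w\in W,\qquad F(w)\leq\rho(v),\qquad|v-w|=O(\rho(v)^2)=O(|v|^{4/3}).
\]
This is impossible for small non-zero $v\perp W$, so $W=\fh$. It then gives
\[
\rho(v)\leq F(v)\leq\rho(v)+O(|v|^{4/3}).
\]

Consequently $d(\exp u,\exp v)=F(v-u)+o(|u|+|v|)$, and the tangent cone at $e$ is $(\fh,F)$. So $\dim\fh=n$ and $F$ is Euclidean. The left invariant Riemannian distance $d'$ defined by $F$ also satisfies $d'(e,\exp v)=(1+o(1))F(v)$. Thus $d(x,y)/d'(x,y)\to1$ uniformly as $d(x,y)\to0$. Both are length distances, so $d=d'$.
\end{proof}

The regularity of measures with synthetic Ricci bounds on a Riemannian manifold was studied by Han \cite{Han}. We need only the following simple case.

\begin{lemma}\label{lem-density}
Let $X$ be a homogeneous Riemannian $n$-manifold. There is $\Lambda=\Lambda(X,K,N)>0$ such that if $(X,d,\nu)$ is $\RCD(K,N)$, then $\nu=e^{-V}\HH^n$ with $V$ a $\Lambda$-Lipschitz function.
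\end{lemma}

\begin{proof}
Choose $r_0\leq1/2$ such that $2r_0$ is less than the injectivity radius, and the radial contractions $\exp_o(w)\mapsto\exp_o(tw)$, $0<t<1$, do not increase the length of curves in $B_{2r_0}(o)$. The latter holds for small $r_0$ because Jacobi fields vanishing at $o$ have increasing norm near $o$.

Let $r<r_0$ and $0<d(x,y)\leq r_0/2$. Prolong the geodesic from $x$ through $y$ to a point $o$ with $d(x,o)=r_0$. The contraction towards $o$ with $t=1-d(x,y)/r_0$ sends $x$ to $y$, and so sends $B_r(x)$ into $B_r(y)$. By Theorem \ref{thm-rcd}(3),
\[
\nu(B_r(y))\geq t^Q\nu(B_r(x))\geq e^{-\Lambda d(x,y)}\nu(B_r(x)),\qquad\Lambda=2Q/r_0 .
\]
All $r$-balls have the same volume $b_r$. So $V_r(x)=-\log\bigl(\nu(B_r(x))/b_r\bigr)$ is $\Lambda$-Lipschitz, and Fubini's theorem shows that $e^{-V_r}\HH^n\to\nu$ weakly as $r\to0$. As $\nu$ is non-zero and locally finite, the $V_r$ stay locally bounded. Any subsequential limit $V$ has the required properties.
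\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-stable}, $(X,d,\mm)$ is $\RCD(K,N)$. Pass to a subsequence along which $G_i$ converges equivariantly to a closed transitive group $G\leq\Iso(X)$. By Theorem \ref{thm-rcd}(1), $G$ is a Lie group. By Theorem \ref{thm-nilpotent}, $G_0$ is nilpotent. Every compact subgroup of $G_0$ is central in $G_0$, since its image under $\Ad$ is a bounded group of unipotent maps and hence trivial.

\smallskip
(1) The orbit maps of the transitive group $G$ are open, so the orbits of $G_0$ are open. As $X$ is connected, $G_0$ is transitive. The stabilizer of $p$ in $G_0$ is compact, hence central. It therefore fixes every point and is trivial. Thus $g\mapsto gp$ is a homeomorphism from $G_0$ to $X$, under which $d$ is left invariant. By homogeneity and Theorem \ref{thm-rcd}(2), the only tangent cone at $p$ is $\R^n$, with $n\leq N$. Now apply Lemma \ref{lem-riemannian}.

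\smallskip
(2) Let $g\in G_0$, and choose $g_i\in G_i$ with $g_i\to g$. For $\varphi\in C_c(X)$,
\[
\int\varphi\circ g\,d\mm=\lim\int\varphi\circ\phi_i\circ g_i\,d\mm_i=\lim\int\varphi\circ\phi_i\,d\mm_i=\int\varphi\,d\mm .
\]
So $\mm$ and $\HH^n$ are both left Haar measures on $X=G_0$, and $\mm=c\HH^n$. The zero function is then admissible, and Theorem \ref{thm-smooth} applies.

\smallskip
(3) Mutual absolute continuity follows from Lemma \ref{lem-density}. Let $\mathcal V$ be the convex set of admissible $\Lambda$-Lipschitz functions on $X$. By Section \ref{subsec-entropy}, it remains to show that zero is a locally uniform limit of elements of $\mathcal V$.

Fix $r>0$ and a finite $r$-dense subset $Y$ of $B_{1/r}(p)$. For $x\in Y$ choose $a_i^x\in G_i$ with $a_i^xp_i\to x$. For $g\in G_i$ define
\[
u_{i,g}(x)=\log\mm_i(B_r(gp_i))-\log\mm_i(B_r(ga_i^xp_i)).
\]
Since $g\mapsto ga_i^x$ permutes the finite group $G_i$,
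\begin{equation}\label{eq-sum}
\sum_{g\in G_i}u_{i,g}(x)=0\qquad\text{for all }x\in Y .
\end{equation}

We claim that for large $i$, each $g\in G_i$ admits $V_g\in\mathcal V$ with $|V_g-u_{i,g}|\leq3\Lambda r$ on $Y$. Otherwise, choose counterexamples $g_i$ along a subsequence. By Theorem \ref{thm-stable} and Lemma \ref{lem-density}, the measures $(g_i^{-1})_\#\mm_i/\mm_i(B_1(g_ip_i))$ subconverge to $\nu=e^{-V}\HH^n$ with $V\in\mathcal V$. Spheres are $\nu$-null, so
\[
u_{i,g_i}(x)\longrightarrow\log\nu(B_r(p))-\log\nu(B_r(x)).
\]
The two balls have equal volume, so this limit is within $2\Lambda r$ of $V(x)-V(p)$. As $V-V(p)\in\mathcal V$, this contradicts the choice of $g_i$ and proves the claim.

Fix a large $i$, and let $\overline V\in\mathcal V$ be the average of the $V_g$ over $g\in G_i$. By \eqref{eq-sum}, $|\overline V|\leq3\Lambda r$ on $Y$. Hence $|\overline V|\leq4\Lambda r$ on $B_{1/r}(p)$. Letting $r\to0$ proves (3).

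\smallskip
(4) If $X=G_0$ is compact, then it is central in itself, so it is a torus. An invariant Riemannian metric on a torus is flat.
\end{proof}

\begin{remark}
The arguments for (2) and (4) are essentially those of \cite{Qian}, with uniqueness of Haar measure replacing the structure theory of $\mm$. The idea of averaging over the group in (3) comes from \cite{SR}, where an invariant RCD measure is built on the non-smooth space itself. Here the average is taken on the smooth limit, where the curvature inequality is affine in $V$.
\end{remark}

\begin{remark}
By (1) and Lemma \ref{lem-density}, $\mm=e^{-V}\HH^n$ with $V$ Lipschitz for every limit in Theorem \ref{thm-main}. So the mutual absolute continuity in (3) does not require the groups $G_i$ to be finite.
\end{remark}

\end{document}
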